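\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DS}{\mathfrak{D}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vs}{\varsigma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\card}{card}
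\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the prime orbit theorem]
{A short proof of the prime orbit theorem for expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li and T.~Zheng proved a prime orbit theorem for all sufficiently high
iterates of an expanding Thurston map, with an exponential error term when the
potential is strongly non-integrable. We give a short proof of their theorem,
which also shows that it holds for the map itself. We work with the ordinary
Ruelle operator on the sphere, and use no symbolic coding, orbifold cover, or
Dolgopyat operator. The high-frequency estimate comes from a variance identity
and a norm that measures the pointwise H\"older constant in $L^2$. Periodic
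points are counted by a closing argument at a single scale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivations}
A Prime Orbit Theorem is a version of the prime number theorem in which
primitive periodic orbits take the place of primes. For closed geodesics in
negative curvature, such results go back to H.~Huber \cite{Hu61} and
G.~A.~Margulis \cite{Mar04}. The approach through zeta functions and Ruelle
operators is developed by W.~Parry and M.~Pollicott in \cite{PP90}. Exponential
error terms on surfaces of variable negative curvature were obtained by
M.~Pollicott and R.~Sharp \cite{PoSh98} from the estimates of D.~Dolgopyat
\cite{Dol98}. In complex dynamics, this route was followed by F.~Naud
\cite{Na05} for certain quadratic polynomials, and by H.~Oh and D.~Winter
\cite{OW17} for hyperbolic rational maps.

Expanding Thurston maps, studied by M.~Bonk and D.~Meyer \cite{BM17} and by
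P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09}, include the
postcritically-finite rational maps whose Julia set is the sphere. In general
they have no smooth structure, and their critical points may be periodic.
Z.~Li and T.~Zheng proved a Prime Orbit Theorem for high iterates of these maps
in \cite{LZ18}, which later appeared as the series \cite{LZ24a,LZ24b,LZ24c}.
Theirs is the only earlier proof known to us. It transfers the problem to a
subshift of finite type, and much of its length is spent on repairing the
effects of that transfer and on constructing Dolgopyat operators. The purpose of
this paper is to show that both steps can be avoided.

\subsection{Main results}
Let $f\colon S^2\to S^2$ be an expanding Thurston map, let $\phi\colon
S^2\to\R$, and write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$. For $q\in\N$ put
$F=f^q$ and $\Phi=S_q\phi$. A primitive periodic orbit $\tau$ of $F$ has
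\emph{length} $l(\tau)=\sum_{x\in\tau}\Phi(x)$ and \emph{degree}
$\deg(\tau)=\prod_{x\in\tau}\deg_F(x)$. The dynamical zeta function and the
dynamical Dirichlet series of $(F,\Phi)$ are the products over these orbits
\[
\zeta(s)=\prod_\tau\bigl(1-e^{-sl(\tau)}\bigr)^{-1},\qquad
\DS(s)=\prod_\tau\bigl(1-\deg(\tau)e^{-sl(\tau)}\bigr)^{-1}.
\]
The remaining terms are defined in Sections~\ref{sNot} and~\ref{sPre} and in
Definition~\ref{dSNI}.

\begin{theorem}[Holomorphic extensions]\label{tZeta}
Let $f$ be an expanding Thurston map, $d$ a visual metric for $f$, and
$\alpha\in(0,1]$. Let $\phi$ be an eventually positive real-valued
$\alpha$-H\"older function on $(S^2,d)$, and let $s_0>0$ be the zero of the
pressure $s\mapsto P(f,-s\phi)$. For every $q\in\N$, the products $\zeta$ and
$\DS$ converge for $\Re s>s_0$, and the following hold.
\begin{enumerate}
\item[(i)] If $\phi$ is not cohomologous to a constant, then $(s-s_0)\zeta(s)$
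and $(s-s_0)\DS(s)$ extend to zero-free holomorphic functions on a neighborhood
of $\{\Re s\ge s_0\}$.
\item[(ii)] If $\phi$ satisfies the $\alpha$-strong non-integrability
condition, then for some $\sigma\in(0,s_0)$ they extend in the same way to a
neighborhood of $\{\Re s\ge s_0-\sigma\}$. On the part of this half-plane where
$\abs{\Im s}\ge1$, the functions $\zeta'/\zeta$, $\log\abs{\zeta}$, and
$\log\abs{\DS}$ are $O(\abs{\Im s}^{1/2})$.
\end{enumerate}
\end{theorem}

Let $\pi_{F,\Phi}(T)$ be the number of primitive periodic orbits of $F$ of
length at most $T$, and let $\Li(y)=\int_2^y\mathrm{d}u/\log u$.

\begin{theorem}[Prime Orbit Theorem]\label{tPOT}
Let $f$, $d$, $\alpha$, $\phi$, $s_0$ be as in Theorem~\ref{tZeta}. For every
$q\in\N$, the following hold as $T\to+\infty$.
\begin{enumerate}
\item[(i)] $\pi_{F,\Phi}(T)\sim\Li(e^{s_0T})$ if and only if $\phi$ is not
cohomologous to a constant.
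\item[(ii)] If $\phi$ satisfies the $\alpha$-strong non-integrability
condition, then there is $\delta\in(0,s_0)$ such that
$\pi_{F,\Phi}(T)=\Li(e^{s_0T})+O(e^{(s_0-\delta)T})$.
\end{enumerate}
\end{theorem}

\begin{rem}
For $q$ at least a threshold $N_f$, Theorem~\ref{tPOT} is the main theorem of
Li and Zheng (\cite[Theorem~1.7]{LZ18}, \cite[Theorem~C]{LZ24b}). The case
$q=1$ for general $f$ was anticipated in \cite[Remark~1.4]{LZ18} but is not
covered by those results. Theorem~\ref{tZeta} contains
\cite[Theorems~1.3 and~1.6]{LZ18}, with $\abs{\Im s}^{1/2}$ in place of
$\abs{\Im s}^{2+\epsilon}$ in the first of them. We do not revisit their results
on symbolic zeta functions, on Latt\`es maps, or on the genericity of strong
non-integrability.
\end{rem}

\subsection{Plan of the paper}
As in \cite{PoSh98} and \cite{LZ18}, we bound twisted Ruelle operators, deduce
bounds for sums over periodic points, and finish with a Tauberian argument.
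Three steps are done differently.

\begin{enumerate}
\item[(1)] \emph{Low frequencies.} The standard analysis of eigenvalues of
modulus one \cite[Chapter~4]{PP90} produces a continuous circle-valued
eigenfunction. Our operator acts on $S^2$, which is simply connected, so this
function has a continuous logarithm. This replaces the universal orbifold
covers of \cite[Section~6]{LZ18}.

\item[(2)] \emph{High frequencies.} We show that a fixed power of the twisted
operator contracts a norm of the form $\norm{u}_2+\gamma\abs b^{-1}\norm{Du}_2$,
where $Du(x)$ is the H\"older constant of $u$ at $x$. Because the loss of
regularity is also measured in $L^2$, no majorant has to be propagated from one
step to the next. This replaces the damping functions, invariant cones, and
Dolgopyat operators of \cite[Section~9]{LZ18}.

Comparing two inverse branches at two points at distance about
$\abs b^{-1/\alpha}$, and gaining in $L^2$, are Dolgopyat's ideas \cite{Dol98}.
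Reading off the gain from a variance identity follows S.~Dyatlov and L.~Jin
\cite{DJ18}; see also \cite{BLT23}. Norms that integrate a local modulus of
continuity appear in the work of G.~Keller \cite{Ke85} and P.~Haj\l asz
\cite{Haj96}. For smooth systems, estimates in Sobolev norms have been proved
by Fourier methods \cite{Ts08,CF26}.

\item[(3)] \emph{Periodic points.} We compare the sum over points of period $n$
with an approximate trace of the $n$-th power of the operator, formed with one
partition of unity at an exponentially small scale. This is a closing argument
in the tradition of Margulis \cite{Mar04}; compare \cite{MMO14}. It replaces
D.~Ruelle's telescoping estimate \cite{Rue90}, the split Ruelle operators, and
the study of the dynamics on the invariant curve in
\cite[Sections~5, 7, and~8]{LZ18}. It works for every period $n$, which is why
no iterate is needed.
\end{enumerate}

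Sections~\ref{sNot}--\ref{sAss} fix the notation and state the results we
quote, all of which predate \cite{LZ18}. The three steps occupy
Sections~\ref{sRuelle}, \ref{sDol}, and~\ref{sPer}. The main results are proved
in Section~\ref{sProofs}.

\section{Notation}\label{sNot}

We write $\N=\{1,2,\dots\}$ and $\I=\sqrt{-1}$. Distances, diameters, and open
balls $B(x,r)$ on $S^2$ refer to a fixed metric $d$. The set of fixed points of
$f^n$ is $\Fix(f^n)$. For $u\colon S^2\to\C$ put
\[
Du(x)=\sup_{y\ne x}\frac{\abs{u(y)-u(x)}}{d(x,y)^\alpha},\qquad
\norm u_\alpha=\norm u_\infty+\norm{Du}_\infty ,
\]
and let $C^\alpha$ be the Banach algebra of functions with
$\norm u_\alpha<+\infty$. For $u,g\in C^\alpha$ the function $Du$ is lower
semicontinuous, hence Borel, and
\begin{equation}\label{eProd}
D(gu)\le\norm g_\infty\,Du+\abs u\,Dg .
\end{equation}
The norm of an operator on $C^\alpha$ is also written $\norm{\cdot}_\alpha$.

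A continuous function $\phi\colon S^2\to\R$ is \emph{eventually positive} if
$S_n\phi>0$ on $S^2$ for all large $n$. It is \emph{cohomologous to a constant}
if $\phi=K+\xi\circ f-\xi$ with $K\in\R$ and $\xi\colon S^2\to\R$ continuous.

The relation $a\lesssim a'$ means $a\le Ca'$, where $C$ depends only on the data
fixed in Section~\ref{sAss} and in Definition~\ref{dSNI}. Unless stated
otherwise, $C$ does not depend on points, tiles, test functions, frequencies, or
numbers of iterations.

\section{Preliminaries}\label{sPre}

\subsection{Thurston maps}
A \emph{Thurston map} is a branched covering $f\colon S^2\to S^2$ of degree at
least $2$ such that the union $\post f$ of the forward orbits of the critical
values is finite. Its local degree at $x$ is $\deg_f(x)$. Given a Jordan curve
$\CC\supseteq\post f$ and $n\ge0$, the \emph{$n$-tiles} are the closures of the
components of $S^2\setminus f^{-n}(\CC)$. In particular there are two $0$-tiles,
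with common boundary $\CC$. The map is \emph{expanding} if the maximal diameter
of an $n$-tile tends to $0$. An expanding Thurston map has \emph{visual
metrics}, each of which induces the topology of $S^2$ and has an
\emph{expansion factor} $\Lambda>1$ \cite[Chapter~8]{BM17}. We use only the
following facts, which are Proposition~5.16, Proposition~8.4 with Lemma~8.11,
and Theorem~15.1 of \cite{BM17}.

\begin{theorem}[M.~Bonk \& D.~Meyer]\label{tBM}
Let $f$ be an expanding Thurston map and $d$ a visual metric with expansion
factor $\Lambda$. Statements \textup{(i)} and \textup{(ii)} hold for every
Jordan curve $\CC\supseteq\post f$.
\begin{enumerate}
\item[(i)] There are $2(\deg f)^n$ $n$-tiles, and they cover $S^2$. The map
$f^j$ sends each $(n+j)$-tile homeomorphically onto an $n$-tile.
\item[(ii)] There is $C_0\ge1$ such that, for all $n\ge0$, every $n$-tile has
diameter between $C_0^{-1}\Lambda^{-n}$ and $C_0\Lambda^{-n}$ and contains a
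ball of radius $C_0^{-1}\Lambda^{-n}$, and disjoint $n$-tiles are at distance at
least $C_0^{-1}\Lambda^{-n}$.
\item[(iii)] There are $k\in\N$ and a Jordan curve $\CC\supseteq\post f$ with
$f^k(\CC)\subseteq\CC$.
\end{enumerate}
\end{theorem}

\subsection{Thermodynamical formalism}
Let $f$ and $d$ be as in Theorem~\ref{tBM}, and let $P(f,\cdot)$ denote
topological pressure. We need the existence of a positive eigenfunction
\cite[Theorem~5.16]{Li18}.

\begin{theorem}[Z.~Li]\label{tLi}
For each real-valued $\varphi\in C^\alpha$ there is a strictly positive
$u_0\in C^\alpha$ such that
$\sum_{y\in f^{-1}(x)}\deg_f(y)e^{\varphi(y)}u_0(y)=e^{P(f,\varphi)}u_0(x)$ for
all $x\in S^2$.
\end{theorem}

We also use the classical criterion for quasi-compactness \cite{ITM50,Hen93}.
Its compactness hypothesis holds here by the Arzel\`a--Ascoli theorem.

\begin{theorem}[C.~T.~Ionescu Tulcea \& G.~Marinescu]\label{tITM}
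Let $\mathcal T$ be a linear operator on $C^\alpha$. Suppose that
$\norm{\mathcal Tu}_\infty\le\norm u_\infty$ and
$\norm{\mathcal T^nu}_\alpha\le C(\theta^n\norm u_\alpha+\norm u_\infty)$ for
all $u$ and $n$, with constants $C>0$ and $\theta\in(0,1)$. Then, outside some
disc of radius less than $1$ about $0$, the spectrum of $\mathcal T$ consists of
finitely many eigenvalues of modulus $1$, which have finite multiplicity and no
nontrivial Jordan blocks.
\end{theorem}

\subsection{A Tauberian theorem}
For the following result see, for example, \cite[Appendix~I]{PP90}.

\begin{theorem}[N.~Wiener \& S.~Ikehara]\label{tWI}
Let $\Psi$ be non-decreasing on $[0,+\infty)$ and let $s_0>0$. Suppose that
$\int_0^\infty e^{-st}\dd\Psi(t)$ converges for $\Re s>s_0$, and that its
difference from $1/(s-s_0)$ extends continuously to $\Re s\ge s_0$. Then
$\Psi(T)\sim e^{s_0T}/s_0$ as $T\to+\infty$.
\end{theorem}

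\section{The Assumptions}\label{sAss}

The following data are fixed from now on.
\begin{enumerate}
\item $f$ is an expanding Thurston map, and $d$ is a visual metric for $f$ with
expansion factor $\Lambda$.
\item $\CC$ and $k$ are as in Theorem~\ref{tBM}~(iii), and $C_0$ is the
constant for $\CC$ in Theorem~\ref{tBM}~(ii). Tiles are formed with respect to
$f$ and $\CC$ unless we say otherwise.
\item $\alpha\in(0,1]$, $\theta=\Lambda^{-\alpha}$, and $\phi\in C^\alpha$ is
real-valued and eventually positive. The number $s_0>0$ satisfies
$P(f,-s_0\phi)=0$.
\item $q\in\N$, $F=f^q$, and $\Phi=S_q\phi$.
\end{enumerate}
By compactness there are $j\in\N$ and $c_0>0$ with $S_j\phi\ge c_0j$ on $S^2$.
Hence $\int\phi\dd\nu\ge c_0$ for every $f$-invariant probability measure
$\nu$. In particular,
\begin{equation}\label{ePos}
S_n\phi(x)\ge c_0n\qquad\text{for }x\in\Fix(f^n).
\end{equation}

\section{Ruelle operators}\label{sRuelle}

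\subsection{Inverse branches}
For an $n$-tile $X$, we call $\vs_X=(f^n|_X)^{-1}$ a \emph{branch of order $n$}
on the $0$-tile $f^n(X)$. Two elementary facts will be used repeatedly.

First, a connected set that misses $f^{-n}(\CC)$ lies in one $n$-tile and meets
no other.

Second, let $x$ lie in a $0$-tile $X^0$, and let $\vs$ run over the branches of
order $n$ on $X^0$. Then the points $\vs(x)$ are the preimages of $x$ under
$f^n$ \emph{with multiplicity}: each $y\in f^{-n}(x)$ occurs $\deg_{f^n}(y)$
times. This is clear for $x\in\inter X^0$. It follows for $x\in\CC$ by
approximating $x$ from $\inter X^0$, since exactly $\deg_{f^n}(y)$ preimages of
a nearby point lie near $y$.

Estimates like the following appear in \cite{BM17,Li18}.

\begin{lemma}\label{lGeo}
There is $C_1\ge1$ such that the following hold for all $n\ge0$ and
$x,y\in S^2$.
\begin{enumerate}
\item[(i)] $d(f^n(x),f^n(y))\le C_1\Lambda^nd(x,y)$.
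\item[(ii)] If $x$ lies in one $0$-tile and $y$ in the other, then some point of
$\CC$ is within $C_1d(x,y)$ of both.
\item[(iii)] If $\vs$ is a branch of order $n$ on a $0$-tile containing $x$ and
$y$, then $d(\vs(x),\vs(y))\le C_1\Lambda^{-n}d(x,y)$.
\item[(iv)] The preimages of $x$ and $y$ under $f^n$, with multiplicity, can be
listed as $(x_i)$ and $(y_i)$ in such a way that
$d(f^j(x_i),f^j(y_i))\le C_1\Lambda^{j-n}d(x,y)$ for $0\le j\le n$. If $x$ and
$y$ lie in a common $0$-tile, one may pair $\vs(x)$ with $\vs(y)$ for each
branch $\vs$ on it.
\item[(v)] $f^n(B(x,C_1\Lambda^{-n}))=S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $f^n(x)\ne f^n(y)$. Let $m\ge0$ be least with
$2C_0\Lambda^{-m}<d(f^n(x),f^n(y))$. Any $(n+m)$-tiles containing $x$ and $y$
are disjoint, because their images under $f^n$ are. So
$d(x,y)\gtrsim\Lambda^{-n-m}\gtrsim\Lambda^{-n}d(f^n(x),f^n(y))$.

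(ii) and (iii). Suppose $x\ne y$. Let $m$ be the largest multiple of $k$ such
that $m=0$ or $d(x,y)<C_0^{-1}\Lambda^{-m}$. Then $\Lambda^{-m}\lesssim d(x,y)$,
and any $m$-tiles $X\ni x$ and $Y\ni y$ intersect. Since
$\CC\subseteq f^{-m}(\CC)$, each $0$-tile is a union of $m$-tiles. We may
therefore choose $X$ and $Y$ inside the $0$-tiles named in the statement. In
(ii), any point of $X\cap Y$ will do. In (iii), the image under $\vs$ of the
component of $S^2\setminus f^{-m}(\CC)$ with closure $X$ is connected and misses
$f^{-n-m}(\CC)$. So $\vs(X)$ lies in an $(n+m)$-tile, and likewise $\vs(Y)$.
These two sets intersect, whence $d(\vs(x),\vs(y))\le2C_0\Lambda^{-n-m}$.

(iv) If $\vs$ is a branch of order $n$, then $f^j\circ\vs$ is a branch of order
$n-j$. So (iii) settles the case of a common $0$-tile. Otherwise, pair the
preimages of $x$ with those of the point given by (ii), and these with the
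preimages of $y$.

(v) Apply (iv) to $f^n(x)$ and an arbitrary point $y$. The preimage of $y$ that
is paired with $x$ is at distance $\lesssim\Lambda^{-n}$ from $x$.
\end{proof}

Summing a geometric series, we get for the pairs in (iv) and any
$g\in C^\alpha$
\begin{equation}\label{eDist}
\abs{S_ng(x_i)-S_ng(y_i)}\lesssim\norm g_\alpha\,d(x,y)^\alpha .
\end{equation}

\subsection{Construction and the basic inequality}
Take $u_0$ from Theorem~\ref{tLi} for $\varphi=-s_0\phi$, and put
\[
\psi=-s_0\phi+\log u_0-\log u_0\circ f,\qquad w_n=e^{S_n\psi}.
\]
By Lemma~\ref{lGeo}~(i), $\psi\in C^\alpha$. For $z\in\C$ define $\LL_z$ by the
case $n=1$ of the formula
\[
\LL_z^nu(x)=\sum_{y\in f^{-n}(x)}\deg_{f^n}(y)\,w_n(y)\,e^{-zS_n\phi(y)}u(y),
\]
which then holds for all $n$. Write $\LL=\LL_0$. On each $0$-tile this is a sum
over branches, so $\LL_z$ preserves continuity and Borel measurability. We have
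$\LL\one=\one$ and $\LL(u\cdot v\circ f)=v\,\LL u$. Note also that
$w_n=e^{-s_0S_n\phi}$ on $\Fix(f^n)$.

For an $n$-tile $X$ put $w(X)=\max_Xw_n$. By \eqref{eDist} and
$\LL^n\one=\one$,
\begin{equation}\label{eTile}
w(X)\lesssim\min_Xw_n,\qquad\sum_{X\text{ an $n$-tile}}w(X)\lesssim1 .
\end{equation}
By the Schauder--Tychonoff theorem there is a Borel probability measure $\mu$
with $\int\LL u\dd\mu=\int u\dd\mu$ for all continuous $u$, and hence for all
bounded Borel $u$. It is $f$-invariant because $\LL(v\circ f)=v$. We write
$\norm\cdot_2$ for the norm of $L^2(\mu)$. Jensen's inequality gives
$\norm{\LL u}_2\le\norm u_2$.

\begin{lemma}[Basic inequality]\label{lLY}
There is $A\ge1$ such that for all $b\in\R$, $n\in\N$, and $u\in C^\alpha$,
\[
\abs{\LL_{\I b}^nu}\le\LL^n\abs u,\qquad
D(\LL_{\I b}^nu)\le A\bigl(\max\{1,\abs b\}\,\LL^n\abs u+\theta^n\LL^n(Du)\bigr)
\quad\text{on }S^2 .
\]
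\end{lemma}

\begin{proof}
The first inequality is clear. Put $g=w_ne^{-\I bS_n\phi}$, and pair the
preimages of $x$ and $y$ as in Lemma~\ref{lGeo}~(iv). Then
\[
\LL_{\I b}^nu(y)-\LL_{\I b}^nu(x)
=\sum_i\bigl(g(y_i)-g(x_i)\bigr)u(x_i)+\sum_ig(y_i)\bigl(u(y_i)-u(x_i)\bigr).
\]
By \eqref{eDist}, $\abs{g(y_i)-g(x_i)}\lesssim\max\{1,\abs b\}\,w_n(x_i)\,
d(x,y)^\alpha$ and $\abs{g(y_i)}\lesssim w_n(x_i)$. Moreover,
$\abs{u(y_i)-u(x_i)}\lesssim\theta^nDu(x_i)\,d(x,y)^\alpha$. Divide by
$d(x,y)^\alpha$ and take the supremum over $y$.
\end{proof}

In particular $\LL$ is bounded on $C^\alpha$, so
$\LL_zu=\LL(e^{-z\phi}u)$ defines an entire family of bounded operators on
$C^\alpha$.

\subsection{Spectral gap}

\begin{prop}\label{pLow}
\begin{enumerate}
\item[(i)] On some disc about $0$ there are a bounded holomorphic function
$\lambda$, operators $\Pi_z$, and $\rho<1$ such that
$\norm{\LL_z^n-\lambda(z)^n\Pi_z}_\alpha\lesssim\rho^n$ for all $n$. Here
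$\lambda(0)=1$, $\lambda'(0)=-\int\phi\dd\mu$, and
$\Pi_0u=\bigl(\int u\dd\mu\bigr)\one$.
\item[(ii)] If $\phi$ is not cohomologous to a constant and
$b\in\R\setminus\{0\}$, then on some disc about $\I b$ we have
$\norm{\LL_z^n}_\alpha\le C\rho^n$ for all $n$, with $C$ and $\rho<1$ depending
on $b$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lLY}, Theorem~\ref{tITM} applies to $\LL_{\I b}$ for every
$b\in\R$. Suppose that $\LL_{\I b}u=\omega u$ with $u\in C^\alpha$ and
$\abs\omega=\norm u_\infty=1$. The number $\omega u(x)$ is a convex combination,
with positive coefficients, of the numbers $e^{-\I b\phi(y)}u(y)$ for
$y\in f^{-1}(x)$. If $\abs{u(x)}=1$, all these numbers must therefore equal
$\omega u(x)$. So the nonempty closed set $\{\abs u=1\}$ contains its own
preimage, and it is all of $S^2$ by Lemma~\ref{lGeo}~(v). It follows that
\[
e^{-\I b\phi}\,u=\omega\,u\circ f\qquad\text{on }S^2 .
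\]
Since $S^2$ is simply connected, $u=e^{\I\xi}$ for a continuous real function
$\xi$. The continuous function $\xi-\xi\circ f-b\phi$ takes values in a coset of
$2\pi\mathbb Z$, so it equals a constant $K$, and $\omega=e^{\I K}$.

If $b\ne0$, this says that $\phi$ is cohomologous to a constant. Thus in (ii)
the spectral radius of $\LL_{\I b}$ is less than $1$. Some power of $\LL_z$ then
has norm at most $1/2$ for all $z$ near $\I b$, which proves (ii).

If $b=0$, integration against $\mu$ gives $K=0$. So $\omega=1$ and
$u\circ f=u$. Then $u$ is constant on the dense set $\bigcup_nf^{-n}(x)$ for any
$x$, and hence on $S^2$. Thus $1$ is a simple eigenvalue of $\LL$, and the rest
of the spectrum lies in a smaller disc. The eigenprojection is $\Pi_0$, because
$\LL$ preserves $\mu$-integrals. Now (i) follows from analytic perturbation of a
simple isolated eigenvalue \cite[Chapter~VII, \S1]{Ka76}, which also gives
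$\lambda'(0)=\int\LL(-\phi)\dd\mu=-\int\phi\dd\mu$.
\end{proof}

\section{The Dolgopyat cancellation estimate}\label{sDol}

\subsection{Strong non-integrability}
The following is \cite[Definition~9.1]{LZ18}.

\begin{definition}\label{dSNI}
The function $\phi$ satisfies the \emph{$\alpha$-strong non-integrability
condition} if there are a Jordan curve $\CC'\supseteq\post f$, numbers
$N_0,M_0\in\N$ and $\varepsilon\in(0,1)$, and two $M_0$-tiles, one mapped by
$f^{M_0}$ onto each $0$-tile, with the following property. (All tiles in this
definition are formed with respect to $\CC'$.) If $Y$ is either of the two, then
every $M$-tile $X\subseteq Y$ with $M\ge M_0$ contains points $y_1,y_2$ such
that:
\begin{enumerate}
\item[(i)] the distances $d(y_1,y_2)$, $d(y_1,S^2\setminus X)$, and
$d(y_2,S^2\setminus X)$ are at least $\varepsilon\diam X$;
\item[(ii)] for each $N\ge N_0$ there are two $(N+M_0)$-tiles mapped by $f^N$
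onto $Y$, such that the corresponding inverses $\vs_1,\vs_2$ of $f^N$ on $Y$
satisfy
\[
\abs{S_N\phi(\vs_1(y_1))-S_N\phi(\vs_2(y_1))
-S_N\phi(\vs_1(y_2))+S_N\phi(\vs_2(y_2))}\ge\varepsilon\,d(y_1,y_2)^\alpha .
\]
\end{enumerate}
\end{definition}

We assume this condition throughout the section. We first move it from $Y$ to an
arbitrary ball off $\CC$.

\begin{lemma}\label{lBall}
There are $\kappa>0$ and $N_1\in\N$ with the following property. If $0<r\le1$,
the ball $B(x_0,r)$ lies in a $0$-tile $X^0$, and $N\ge N_1$, then there are
points $x_1,x_2\in B(x_0,r)$ and branches $\vs,\vs'$ of order $N$ on $X^0$ such
that the function $\Delta=S_N\phi\circ\vs-S_N\phi\circ\vs'$ satisfies
\[
\abs{\Delta(x_1)-\Delta(x_2)}\ge\kappa r^\alpha .
\]
\end{lemma}

\begin{proof}
Let $Y$ be one of the two tiles of Definition~\ref{dSNI}, and let $C_0'$ be the
constant of Theorem~\ref{tBM}~(ii) for $\CC'$. Since $Y$ contains a ball,
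Lemma~\ref{lGeo}~(v) gives $p\in\N$ such that on each $0$-tile $X^0$ there is a
branch $\vs_0$ of order $p$ with $\vs_0(X^0)\subseteq Y$. Put $N_1=N_0+p$.

Let $M\ge M_0+p$ be least with $C_0'\Lambda^{p-M}<r$, and let $X$ be an $M$-tile
for $\CC'$ that contains $\vs_0(x_0)$. Then $\diam X\gtrsim r$ and
$f^p(X)\subseteq B(x_0,r)\subseteq\inter X^0$. The connected set $X$ misses
$f^{-p}(\CC)$, so $X\subseteq\vs_0(X^0)\subseteq Y$. Take $y_1,y_2\in X$ and
$\vs_1,\vs_2$ from Definition~\ref{dSNI}, with $N-p$ in place of $N$, and put
$x_i=f^p(y_i)$.

The sets $\vs_1(X)$ and $\vs_2(X)$ are connected, and $f^N$ maps them into
$\inter X^0$. So each lies in an $N$-tile mapped onto $X^0$. The corresponding
branches satisfy $\vs\circ f^p=\vs_1$ and $\vs'\circ f^p=\vs_2$ on $X$. Hence
$S_N\phi(\vs(x_i))=S_{N-p}\phi(\vs_1(y_i))+S_p\phi(y_i)$, and similarly for
$\vs'$. The terms $S_p\phi(y_i)$ cancel in $\Delta$, so
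$\abs{\Delta(x_1)-\Delta(x_2)}\ge\varepsilon(\varepsilon\diam X)^\alpha
\gtrsim r^\alpha$.
\end{proof}

\subsection{Cancellation argument}
Let $A$ be the constant of Lemma~\ref{lLY}. Note that no regularity is required
of the majorant $h$ in the next lemma.

\begin{lemma}\label{lCancel}
There are $N\in\N$ and $c\in(0,1)$ with the following property. If $b\in\R$,
$\abs b\ge1$, $v\in C^\alpha$, and $h$ is a bounded Borel function with
$\abs v\le h$ and $Dv\le A\abs b\,h$ on $S^2$, then
\[
\norm{\LL_{\I b}^Nv}_2\le(1-c)\norm h_2 .
\]
\end{lemma}

\begin{proof}
Let $N\ge N_1$; we choose it in Step~3. Put
\[
V=\LL_{\I b}^Nv,\qquad E=\LL^N(h^2)-\abs V^2 .
\]
Then $\int E\dd\mu=\norm h_2^2-\norm V_2^2$. So it suffices to prove that
$\norm V_2^2\le C\int E\dd\mu$, with $C$ independent of $b$, $v$, and $h$.

\smallskip
\emph{Step 1: the variance identity.} Let $x$ lie in a $0$-tile $X^0$. For each
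branch $\vs$ of order $N$ on $X^0$ put
$v_\vs(x)=e^{-\I bS_N\phi(\vs(x))}v(\vs(x))$. Then $V(x)$ is the mean of the
numbers $v_\vs(x)$ with the weights $w_N(\vs(x))$, which sum to $1$. Therefore
\[
E(x)=\sum_\vs w_N(\vs(x))
\Bigl[\bigl(h(\vs(x))^2-\abs{v_\vs(x)}^2\bigr)+\abs{v_\vs(x)-V(x)}^2\Bigr].
\]
Both terms in the bracket are nonnegative. So $E\ge0$, and with
$K=(\min w_N)^{-1/2}$ we have, for every $\vs$,
\begin{equation}\label{eVar}
\abs{v_\vs(x)-V(x)}\le K\sqrt{E(x)},\qquad
h(\vs(x))\le\abs{V(x)}+2K\sqrt{E(x)} .
\end{equation}

\smallskip
\emph{Step 2: the choice of scale.} By \eqref{eDist} there is $C_2>0$,
independent of $N$, such that every function $\Delta$ of the form in
Lemma~\ref{lBall} satisfies $\abs{\Delta(x)-\Delta(y)}\le C_2d(x,y)^\alpha$. Let
$m$ be the least positive multiple of $k$ with
$C_2\abs b(C_0\Lambda^{-m})^\alpha\le1$. Then
$1\lesssim\abs b\theta^m\lesssim1$. Put $r=\Lambda^{-m}/(2C_0)$. There is
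$\kappa_1\in(0,1]$, independent of $b$ and $N$, with
$\kappa\abs br^\alpha\ge4\kappa_1$.

Fix an $m$-tile $W$. It lies in a $0$-tile $X^0$ and contains a ball
$B(x_0,2r)$. Apply Lemma~\ref{lBall} to $B(x_0,r)$ to obtain $x_1$, $x_2$,
$\vs$, $\vs'$, and $\Delta$. Put $B_i=B(x_i,\kappa_1^{1/\alpha}r)\subseteq\inter
W$. On $B_i$ the function $b\Delta$ differs from $b\Delta(x_i)$ by at most
$\kappa_1$.

Now fix $x\in W$. By the triangle inequality,
$\abs{b\Delta(x)-b\Delta(x_i)}\ge2\kappa_1$ for some $i\in\{1,2\}$. For this $i$
and all $y\in B_i$ we have $\kappa_1\le\abs{b\Delta(x)-b\Delta(y)}\le1$, and so
\begin{equation}\label{ePhase}
\abs{e^{\I b(\Delta(x)-\Delta(y))}-1}\ge\kappa_1/2 .
\end{equation}

\smallskip
\emph{Step 3: comparing the two branches.} Let $y\in B_i$, and put
$\omega_\vs=e^{\I b(S_N\phi(\vs(x))-S_N\phi(\vs(y)))}$. By the hypothesis on
$Dv$ and Lemma~\ref{lGeo}~(iii),
\[
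\abs{v_\vs(y)-\omega_\vs v_\vs(x)}=\abs{v(\vs(y))-v(\vs(x))}
\le C_3\theta^Nh(\vs(x)),
\]
where $C_3$ is independent of $b$ and $N$ because $\abs b\theta^m\lesssim1$.
Together with \eqref{eVar}, this gives
\[
\abs{V(y)-\omega_\vs V(x)}\le C_3\theta^N\abs{V(x)}
+(1+2C_3)K\sqrt{E(x)}+K\sqrt{E(y)} .
\]
The same bound holds for $\vs'$. Subtract the two, and note that
$\omega_\vs/\omega_{\vs'}=e^{\I b(\Delta(x)-\Delta(y))}$. By \eqref{ePhase},
\[
\tfrac12\kappa_1\abs{V(x)}\le2C_3\theta^N\abs{V(x)}
+2(1+2C_3)K\sqrt{E(x)}+2K\sqrt{E(y)} .
\]
Neither $\kappa_1$ nor $C_3$ depends on $N$, so we can now fix $N\ge N_1$ with
$2C_3\theta^N\le\kappa_1/4$. This also fixes $K$, and we obtain a constant $C_4$
such that
\begin{equation}\label{eTwo}
\abs{V(x)}^2\le C_4\bigl(E(x)+E(y)\bigr)\qquad\text{for all }y\in B_i .
\end{equation}

\smallskip
\emph{Step 4: integration.} The radius of $B_i$ is a fixed multiple of
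$\Lambda^{-m}$. By Lemma~\ref{lGeo}~(v), $f^{m+j}(B_i)=S^2$ for some $j$
independent of $b$ and $W$. So by \eqref{eTile},
\[
\mu(B_i)=\int\LL^{m+j}\one_{B_i}\dd\mu\ge\inf_{B_i}w_{m+j}\gtrsim w(W).
\]
Put $G=\abs V^2-C_4E$. Averaging \eqref{eTwo} over $y\in B_i$ gives a constant
$C_5$ with
\[
w_m(x)G(x)\le C_5\int_{\inter W}E\dd\mu
\qquad\text{for every $m$-tile $W$ and every $x\in W$.}
\]
Each value of $\LL^mG$ is a sum of terms $w_m(x)G(x)$, with at most one term for
each $m$-tile. The interiors of these tiles are disjoint, so
$\LL^mG\le C_5\int E\dd\mu$ on $S^2$. Integrating against $\mu$ yields
$\norm V_2^2\le(C_4+C_5)\int E\dd\mu$, as required.
\end{proof}

\subsection{Operator norm}

\begin{theorem}\label{tDol}
If $\phi$ satisfies the $\alpha$-strong non-integrability condition, then there
are $\sigma>0$ and $\rho<1$ such that
\[
\norm{\LL_z^nu}_\infty\lesssim\abs{\Im z}\,\rho^n\norm u_\alpha
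\]
whenever $\abs{\Re z}\le\sigma$, $\abs{\Im z}\ge1$, $n\in\N$, and
$u\in C^\alpha$.
\end{theorem}

\begin{proof}
Take $N$ and $c$ from Lemma~\ref{lCancel}. Put $\gamma=c/(2A)$, choose $p\in\N$
with $\theta^p\le\gamma$, and put $M=N+p$. For $\abs b\ge1$ define
\[
\norm u_{(b)}=\norm u_2+\gamma\abs b^{-1}\norm{Du}_2 .
\]
Given $u\in C^\alpha$, let
\[
v=\LL_{\I b}^pu,\qquad h=\LL^p\abs u+\theta^p\abs b^{-1}\LL^p(Du).
\]
Then $\norm h_2\le\norm u_{(b)}$. By Lemma~\ref{lLY}, $\abs v\le h$ and
$Dv\le A\abs bh$. So Lemma~\ref{lCancel} gives
$\norm{\LL_{\I b}^Mu}_2\le(1-c)\norm u_{(b)}$. Lemma~\ref{lLY} also gives
$\norm{D(\LL_{\I b}^Mu)}_2\le A\abs b\norm u_{(b)}$. Hence
\[
\norm{\LL_{\I b}^Mu}_{(b)}\le(1-c/2)\norm u_{(b)} .
\]

Let $z=a+\I b$. Then $\LL_z^Mu=\LL_{\I b}^M(e^{-aS_M\phi}u)$. By \eqref{eProd},
$\norm{gu}_{(b)}\le\norm g_\alpha\norm u_{(b)}$, and
$\norm{e^{-aS_M\phi}}_\alpha\to1$ as $a\to0$. So there is $\sigma>0$,
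independent of $b$, such that
$\norm{\LL_z^Mu}_{(b)}\le(1-c/4)\norm u_{(b)}$ for $\abs a\le\sigma$.

Finally, integrating $\abs{u(y)}\le\abs{u(x)}+(\diam S^2)^\alpha Du(x)$ in $x$
shows that $\norm u_\infty\lesssim\abs b\norm u_{(b)}$. With
$j=\lfloor n/M\rfloor$ we conclude that
\[
\norm{\LL_z^nu}_\infty\lesssim\norm{\LL_z^{jM}u}_\infty
\lesssim\abs b\,(1-c/4)^j\norm u_{(b)}\le\abs b\,(1-c/4)^j\norm u_\alpha .
\qedhere
\]
\end{proof}

\section{Bounding periodic sums by the operator norm}\label{sPer}

A fixed point of $f^n$ in an $n$-tile $X$ is a fixed point of $\vs_X$. By
Lemma~\ref{lGeo}~(iii), there is $n_0$ such that all branches of order
$n\ge n_0$ are contractions. For such $n$, each $n$-tile contains at most one
point of $\Fix(f^n)$. Since $\Fix(f^n)\subseteq\Fix(f^{nn_0})$, the sets
$\Fix(f^n)$ are finite for all $n$, and \eqref{eTile} gives
\begin{equation}\label{eFix}
\sum_{x\in\Fix(f^n)}e^{-s_0S_n\phi(x)}=\sum_{x\in\Fix(f^n)}w_n(x)\lesssim1 .
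\end{equation}
In this section we estimate the entire functions
\[
Z_n(z)=\sum_{x\in\Fix(f^n)}\phi(x)\,e^{-(s_0+z)S_n\phi(x)} .
\]
With $Q_n(z)=\exp(n\norm\phi_\infty\abs{\Re z})$, \eqref{eFix} gives the trivial
bound $\abs{Z_n(z)}\lesssim Q_n(z)$.

\subsection{Tiles near the Jordan curve}

\begin{lemma}\label{lNear}
There is $\beta\in[\theta,1)$ such that, for $1\le m\le n$, the $n$-tiles $X$
with $d(X,\CC)\le2C_0C_1\Lambda^{-m}$ satisfy $\sum_Xw(X)\lesssim\beta^m$.
\end{lemma}

\begin{proof}
Let $U\ne S^2$ be a closed neighborhood of $\CC$. By Lemma~\ref{lGeo}~(v) there
is a positive multiple $p$ of $k$ with $f^p(S^2\setminus U)=S^2$. So
$\LL^p\one_U\le\beta_0$ for some $\beta_0\in(0,1)$. Put
$G_j=\prod_{0\le i<j}\one_U\circ f^{ip}$. Then
$\LL^pG_j=G_{j-1}\LL^p\one_U\le\beta_0G_{j-1}$, so $\LL^nG_j\le\beta_0^j$
whenever $jp\le n$.

Every point $y$ of a tile $X$ as in the statement has
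$d(y,\CC)\lesssim\Lambda^{-m}$. Since $f^p(\CC)\subseteq\CC$,
Lemma~\ref{lGeo}~(i) gives $d(f^{ip}(y),\CC)\lesssim\Lambda^{ip-m}$. Hence there
is a fixed $m_0\in\N$ such that $G_j=1$ on $X$ for
$j=\max\{0,\lfloor(m-m_0)/p\rfloor\}$. Evaluate $\LL^nG_j$ at one point of each
$0$-tile and use \eqref{eTile}. This gives $\sum_Xw(X)\lesssim\beta_0^j$, and we
may take $\beta=\max\{\theta,\beta_0^{1/p}\}$.
\end{proof}

\subsection{An approximate trace}
Given $m\in\N$, choose a point $x_j\notin\CC$ in each $m$-tile, where
$1\le j\le J=2(\deg f)^m$, and put $r=2C_0\Lambda^{-m}$. The functions
$\max\{0,1-d(\cdot,x_j)/r\}$ are $r^{-1}$-Lipschitz, and their sum is at least
$1/2$. Dividing by the sum, we obtain functions $\chi_j\ge0$ with
$\sum_j\chi_j=1$. Each $\chi_j$ vanishes outside $B(x_j,r)$ and has Lipschitz
constant $\lesssim J/r$. Thus
\begin{equation}\label{eChi}
\sum_j\norm{\chi_j}_\alpha\lesssim R^m,\qquad\text{where }R=\Lambda(\deg f)^2 .
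\end{equation}
For an operator $\mathcal T$ on $C^\alpha$ put
$\tr_m\mathcal T=\sum_j\bigl(\mathcal T(\phi\chi_j)\bigr)(x_j)$. This is linear
in $\mathcal T$, and
\begin{equation}\label{eTr}
\abs{\tr_m\mathcal T}\lesssim R^m\sup\{\norm{\mathcal Tu}_\infty:
\norm u_\alpha\le1\}.
\end{equation}

\begin{prop}[Closing estimate]\label{pClose}
For all $z\in\C$ and $1\le m\le n$,
\[
\abs{Z_n(z)-\tr_m\LL_z^n}\lesssim(1+\abs z)\,Q_n(z)\,(\beta^m+R^m\theta^n).
\]
\end{prop}

\begin{proof}
Write $Q=Q_n(z)$. We may assume $n\ge n_0$, since for the finitely many
remaining pairs $(m,n)$ both terms on the left are $\lesssim Q$. Put
$g=\phi\,w_ne^{-zS_n\phi}$, so that $Z_n(z)=\sum_{x\in\Fix(f^n)}g(x)$. On an
$n$-tile $X$ we have $\abs g\lesssim Qw(X)$. By Lemma~\ref{lGeo}~(iii) and
\eqref{eDist},
\begin{equation}\label{eG}
\abs{g(\vs_X(x))-g(\vs_X(y))}\lesssim(1+\abs z)\,Qw(X)\,d(x,y)^\alpha
\qquad\text{for }x,y\in f^n(X).
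\end{equation}
Each $x_j$ lies in exactly one $0$-tile, so
\[
\tr_m\LL_z^n=\sum_X\ \sum_{j:\,x_j\in f^n(X)}
\chi_j(\vs_X(x_j))\,g(\vs_X(x_j)),
\]
where $X$ runs over the $n$-tiles. Choose a point $y_X$ in each $X$, namely the
fixed point of $f^n$ if $X$ contains one, and put
\[
a_X=\sum_{j:\,x_j\in f^n(X)}\chi_j(y_X)\,g(\vs_X(x_j)).
\]
Since $\diam X\lesssim\Lambda^{-n}$, \eqref{eChi} and \eqref{eTile} give
$\abs{\tr_m\LL_z^n-\sum_Xa_X}\lesssim QR^m\theta^n$.

Call $X$ \emph{near} if $d(X,\CC)\le C_1r$, and \emph{far} otherwise. We have
$\abs{a_X}\lesssim Qw(X)$, and each $X$ contains at most one fixed point. By
Lemma~\ref{lNear}, the near tiles contribute $\lesssim Q\beta^m$ to
$\sum_Xa_X$, and the fixed points in them contribute $\lesssim Q\beta^m$ to
$Z_n(z)$.

Let $X$ be far. It lies in the interior of a $0$-tile $X^0$. If
$\chi_j(y_X)\ne0$, then $d(x_j,y_X)<r$, so $x_j\in\inter X^0$ by
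Lemma~\ref{lGeo}~(ii). There are two cases.
\begin{itemize}
\item If $f^n(X)\ne X^0$, then $a_X=0$ and $X$ contains no fixed point.
\item If $f^n(X)=X^0$, then $\vs_X$ is a contraction of $X^0$ into itself, and
$y_X$ is its fixed point. The number $a_X$ is a convex combination of values
$g(\vs_X(x_j))$ with $d(x_j,y_X)<r$. By \eqref{eG},
$\abs{a_X-g(y_X)}\lesssim(1+\abs z)\,Qw(X)\,\theta^m$.
\end{itemize}
A fixed point in a far tile is not in $f^{-n}(\CC)$, so it lies in no other
$n$-tile. Summing over the far tiles and using \eqref{eTile} and
$\theta\le\beta$ completes the proof.
\end{proof}

\begin{cor}\label{cZ}
In each of the following statements, the bound holds for all $n\in\N$ and some
$\rho<1$.
\begin{enumerate}
\item[(i)] On some disc about $0$,
$\abs{Z_{n+q}(z)-\lambda(z)^qZ_n(z)}\lesssim\rho^n$. Moreover,
$Z_n(0)\to\int\phi\dd\mu$ as $n\to+\infty$.
\item[(ii)] If $\phi$ is not cohomologous to a constant and
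$b\in\R\setminus\{0\}$, then $\abs{Z_n(z)}\le C\rho^n$ on some disc about
$\I b$, with $C$ and $\rho$ depending on $b$.
\item[(iii)] If $\phi$ satisfies the $\alpha$-strong non-integrability
condition, then for some $\sigma>0$ we have
$\abs{Z_n(z)}\lesssim\abs z^{1/2}\rho^n$ whenever $\abs{\Re z}\le\sigma$ and
$\abs{\Im z}\ge1$. In this case $\phi$ is not cohomologous to a constant.
\end{enumerate}
\end{cor}

\begin{proof}
In each case let $\rho_0\in[\theta,1)$ be at least the rate $\rho$ given by
Proposition~\ref{pLow}~(i), Proposition~\ref{pLow}~(ii), or Theorem~\ref{tDol},
respectively. Choose $t\in(0,1)$ with $R^t\rho_0<1$, and put
$m=\lceil tn\rceil$. Then $\beta^m+R^m\rho_0^n\lesssim\rho^{4n}$ for some
$\rho\in(0,1)$. Restrict $\abs{\Re z}$ so that $Q_n(z)\le\rho^{-n}$ for all $n$.
Proposition~\ref{pClose}, used with this $m$ for both $n$ and $n+q$, shows that
\[
\abs{Z_n(z)-\tr_m\LL_z^n}+\abs{Z_{n+q}(z)-\tr_m\LL_z^{n+q}}
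\lesssim(1+\abs z)\rho^{3n}.
\]
Statement (ii) now follows from \eqref{eTr}.

For (i), apply \eqref{eTr} to $\LL_z^{n+q}-\lambda(z)^q\LL_z^n$ and to
$\LL^n-\Pi_0$, both of which have norm $\lesssim\rho_0^n$. Note that
$\tr_m\Pi_0=\sum_j\int\phi\chi_j\dd\mu=\int\phi\dd\mu$.

For (iii), \eqref{eTr} gives $\abs{Z_n(z)}\lesssim\abs z\rho^{3n}$. Take the
geometric mean of this and the trivial bound $\abs{Z_n(z)}\lesssim\rho^{-n}$.
If $\phi$ were cohomologous to a constant, then $S_n\phi$ would be constant on
$\Fix(f^n)$. This would give
$\abs{Z_n(\I)}=\abs{Z_n(0)}\to\int\phi\dd\mu>0$, contrary to the bound just
proved.
\end{proof}

\section{Proofs of the main results}\label{sProofs}

\subsection{Proof of Theorem~\ref{tZeta}}
Expanding the product gives
\[
\log\zeta(s)=\sum_{n\ge1}\frac1n\sum_{x\in\Fix(f^{qn})}e^{-sS_{qn}\phi(x)} .
\]
By \eqref{ePos} and \eqref{eFix}, this series and its derivative converge
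absolutely and are bounded on $\{\Re s\ge s_0+\sigma\}$, for each $\sigma>0$.
The map $f$ permutes $\Fix(f^n)$ and leaves $S_n\phi$ unchanged there, so
$\sum_{x\in\Fix(f^n)}S_n\phi(x)e^{-sS_n\phi(x)}=nZ_n(s-s_0)$. Thus, for
$\Re z>0$,
\[
\eta(z):=-\frac{\zeta'}{\zeta}(s_0+z)=q\sum_{n\ge1}Z_{qn}(z).
\]
If in addition $z$ is near $0$, then
\[
\bigl(1-\lambda(z)^q\bigr)\eta(z)
=qZ_q(z)+q\sum_{n\ge1}\bigl(Z_{qn+q}(z)-\lambda(z)^qZ_{qn}(z)\bigr).
\]
By Corollary~\ref{cZ}~(i), the right-hand side is holomorphic on a disc about
$0$. At $z=0$ it telescopes to $q\int\phi\dd\mu>0$. Since
$1-\lambda(z)^q=qz\int\phi\dd\mu+O(z^2)$, the function $\eta(z)-1/z$ extends
holomorphically to a disc about $0$.

Suppose that $\phi$ is not cohomologous to a constant. By
Corollary~\ref{cZ}~(ii), $\eta(z)-1/z$ also extends to a disc about every other
point of the imaginary axis. The union of these discs with the right half-plane
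is simply connected, and $1/z-\eta(z)$ is the logarithmic derivative of
$z\zeta(s_0+z)$. Integrating and exponentiating proves (i) for $\zeta$.

Suppose that $\phi$ is strongly non-integrable. Corollary~\ref{cZ}~(iii) extends
$\eta$ to $\{\abs{\Re z}\le\sigma,\ \abs{\Im z}\ge1\}$ with the bound
$O(\abs z^{1/2})$. It also shows that (i) applies, and finitely many of the
discs above cover the segment $[-\I,\I]$. After decreasing $\sigma$, we obtain
the extension of $\zeta$ and the bound on $\zeta'/\zeta$ in (ii). Integrating
$\zeta'/\zeta$ horizontally from the line $\Re s=s_0+\sigma$ gives the bound on
$\log\abs\zeta$.

Finally, $\DS/\zeta$ is the product of the factors
$(1-e^{-sl(\tau)})/(1-\deg(\tau)e^{-sl(\tau)})$ over the finitely many orbits
$\tau$ that contain a critical point of $F$. For $x\in\tau$ and
$n=jq\card\tau$, the number
$(\deg(\tau)e^{-s_0l(\tau)})^j=\deg_{f^n}(x)w_n(x)$ is one term of the sum
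$\LL^n\one(x)=1$. For large $j$ it is not the only term, by
Lemma~\ref{lGeo}~(v). So $\deg(\tau)e^{-s_0l(\tau)}<1$. Hence, for small
$\sigma>0$, the function $\DS/\zeta$ and its reciprocal are holomorphic and
bounded on $\{\Re s>s_0-2\sigma\}$. This gives all the claims about $\DS$.
\qed

\subsection{Proof of Theorem~\ref{tPOT}}
The remaining argument is standard; compare \cite{PP90,PoSh98}.

Suppose first that $\phi$ is cohomologous to a constant $K$. Then
$K=\int\phi\dd\mu>0$, and all lengths lie in $K\N$. So
$\pi_{F,\Phi}((j+\frac12)K)=\pi_{F,\Phi}(jK)$ for all $j\in\N$, whereas
$\Li(e^{s_0(j+1/2)K})/\Li(e^{s_0jK})\to e^{s_0K/2}>1$. Thus the asymptotic
formula in (i) fails.

Suppose now that $\phi$ is not cohomologous to a constant. By
Corollary~\ref{cZ}~(iii), this covers the situation of (ii). Put
\[
\vartheta(T)=\sum_{l(\tau)\le T}l(\tau),\qquad
\Psi(T)=\sum_{j\ge1}\vartheta(T/j).
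\]
Then $-\zeta'(s)/\zeta(s)=\int_0^\infty e^{-st}\dd\Psi(t)$ for $\Re s>s_0$. By
Theorem~\ref{tZeta}~(i) and Theorem~\ref{tWI}, $\Psi(T)\sim e^{s_0T}/s_0$.

In the situation of (ii), take $\sigma$ from Theorem~\ref{tZeta}~(ii). Perron's
formula gives
\[
\Psi_1(T):=\int_0^T\Psi(t)\dd t
=-\frac1{2\pi\I}\int_{\Re s=s_0+\sigma}
\frac{\zeta'(s)}{\zeta(s)}\,\frac{e^{sT}}{s^2}\dd s .
\]
Since $\zeta'/\zeta=O(\abs{\Im s}^{1/2})$, we may move the line of integration
to $\Re s=s_0-\sigma>0$. We cross only the pole at $s_0$, and obtain
$\Psi_1(T)=e^{s_0T}/s_0^2+O(e^{(s_0-\sigma)T})$. By monotonicity,
\[
\frac{\Psi_1(T)-\Psi_1(T-t)}t\le\Psi(T)\le\frac{\Psi_1(T+t)-\Psi_1(T)}t .
\]
Taking $t=e^{-\delta T}$ with $\delta=\sigma/2$ yields
$\Psi(T)=e^{s_0T}/s_0+O(e^{(s_0-\delta)T})$.

All lengths are at least $c_0$ by \eqref{ePos}, so
$0\le\Psi(T)-\vartheta(T)\le(T/c_0)\Psi(T/2)=O(Te^{s_0T/2})$. Hence
$H(T)=\vartheta(T)-e^{s_0T}/s_0$ is $o(e^{s_0T})$ in case (i). It is
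$O(e^{(s_0-\delta)T})$ in case (ii), since $\delta<s_0/2$. Finally,
\[
\pi_{F,\Phi}(T)=\int_{c_0/2}^T\frac{\mathrm d\vartheta(t)}t,\qquad
\Li(e^{s_0T})=\int_{c_0/2}^T\frac{e^{s_0t}}t\dd t+O(1).
\]
Integration by parts gives
\[
\pi_{F,\Phi}(T)-\Li(e^{s_0T})=\frac{H(T)}T+\int_{c_0/2}^T\frac{H(t)}{t^2}\dd t+O(1).
\]
The right-hand side is $o(e^{s_0T}/T)$ in case (i) and $O(e^{(s_0-\delta)T})$ in
case (ii). Since $\Li(e^{s_0T})\sim e^{s_0T}/(s_0T)$, the theorem follows. \qed

\end{document}
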